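\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calS}{\mathcal S}
\newcommand{\calW}{\mathcal W}
\newcommand{\grm}{\mathfrak m}
\newcommand{\grP}{\mathfrak P}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\len}{length}
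\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Counting abelian varieties up to derived equivalence]
{On counting abelian varieties over prime fields up to derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count unpolarized abelian varieties of dimension $g$ over $\Fp$ up to derived equivalence. The number of classes is $p^{(1+o(1))g(g+1)/2}$ as $p\to\infty$, uniformly in $g$. The same estimate holds for fixed $p$ as $g\to\infty$, provided that the simple factors have multiplicity $o(g)$. Thus the exponent is the dimension of the Siegel modular variety. The main local result bounds the number of isomorphism classes of rank one lattices over a plane curve singularity in terms of its infinitely near points. We also determine the growth rate of the number of genera, and show that a single supersingular isogeny class attains it.
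\end{abstract}

\maketitle

\section{Introduction}

In this paper $p$ is a prime number. Abelian varieties and their morphisms are defined over $\Fp$, and no polarization is part of the data. Two abelian varieties are {\it derived equivalent} if their bounded derived categories of coherent sheaves are equivalent as $\Fp$-linear triangulated categories. They are in the same {\it genus} if their $\ell$-divisible groups are isomorphic for all primes $\ell$. Either condition implies that they are isogenous.

Following Waterhouse \cite{Wat}, Xue and Yu \cite[Theorem 2.1]{XY} write the size of a simple isogeny class as a sum of class numbers, one for each genus, and they evaluate the sum for real Weil numbers. They single out the classification of the genera as the hardest step in general. This classification goes back to Dade, Taussky and Zassenhaus \cite{DTZ}.

Lipnowski and Tsimerman \cite{LT} consider the total number $B(p,g)$ of isomorphism classes in dimension $g$, and prove that $\log B(p,g)=O(g^2)$ for fixed $p$. The best bounds that we know of in the literature are due to Lee \cite{Lee}:
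\[ p^{(\frac12+o(1))g^2}\le B(p,g)\le p^{(\frac{45}{4}+o(1))g^2}\qquad (g\to\infty). \]
Two difficulties stand in the way of a sharp result. The first is global. The class numbers in question contain class numbers of totally real orders as factors. Their average size is unknown even for real quadratic orders, where it is the subject of a conjecture of Hooley \cite{Hoo}. The second is local. When the order generated by Frobenius and Verschiebung is very singular, one isogeny class can contain a huge number of genera.

We show that derived equivalence removes the first difficulty, and we overcome the second. Let $D(p,g)$ be the number of derived equivalence classes in dimension $g$. Our main result is Theorem~\ref{thm:main}, which gives
\begin{equation}\label{eq:intro}
 \log D(p,g)=(1+o(1))\,\frac{g(g+1)}{2}\,\log p\qquad\text{as $p\to\infty$, uniformly in $g\ge1$}.
\end{equation}
It gives the same formula for every fixed $p$ as $g\to\infty$, if one counts the abelian varieties whose simple factors have multiplicity $o(g)$. This includes all those with commutative endomorphism algebra. In the latter limit the formula also holds for the number of genera. By contrast, $p^{g(g+1)/2}$ is far too small for the number of principally polarized abelian varieties when $g$ is large \cite{LT}.

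The main local tool is Theorem~\ref{thm:local}. Up to a small factor, it bounds the number of isomorphism classes of rank one lattices over a plane curve singularity by
\[ \prod_P N(P)^{\binom{m_P-1}{2}}. \]
Here $P$ runs over the infinitely near singular points, $m_P$ is the multiplicity and $N(P)$ is the size of the residue field. Yun's bound for orbital integrals \cite{Yun}, whose method is used in \cite{LT}, corresponds to the exponents $\binom{m_P}{2}$. We obtain the saving by regarding the lattices as ideals on an adjoint curve. The saving pays for the choice of the singular points. Once these points are fixed, the Weil polynomials passing through them can be counted by the geometry of numbers. This is done in Section~\ref{sec:simple}. In Section~\ref{sec:count} we pass to non-simple abelian varieties by Milne's formula for extension groups \cite{Mil}, and we prove the lower bounds.

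We do not determine $B(p,g)$ itself, and we treat only prime fields. For fixed $p$ and unrestricted multiplicities, our bounds for $\log D(p,g)$ differ by $O(g^2)$ with an absolute constant.

\section{Real twists and derived equivalence}\label{sec:twist}

\subsection{}
Let $T_\ell(A)$ denote the Tate module of $A$ if $\ell\ne p$, and the covariant Dieudonn\'e module if $\ell=p$. Since the ground field is $\Fp$, each $T_\ell(A)$ is a module over
\[ S:=\Z[F,V]/(FV-p). \]
The local rings of $S$ at closed points are regular of dimension two.

Abelian varieties with a quasi-isogeny to $A$ correspond to families of $S$-stable lattices in the spaces $T_\ell(A)\otimes\Q$ that equal $T_\ell(A)$ for almost all $\ell$; see \cite[Section 2.1]{XY}. For a unit $t=(t_\ell)$ of $\End^0(A)\otimes\A_f$, we write $tA$ for the abelian variety with lattices $t_\ell T_\ell(A)$. It lies in the genus of $A$.

If $A$ is simple, then $K^+:=\Q(F+V)\subset\End^0(A)$ is a totally real field. We call the varieties $tA$ with $t\in\A_{K^+,f}^\times$ the {\it real twists} of $A$. This defines an equivalence relation on isomorphism classes of simple abelian varieties. Its classes are called {\it real twist classes}.

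\subsection{}
Let $A^\vee$ be the dual of $A$. An isomorphism or quasi-isogeny $\gamma:A\times A^\vee\to B\times B^\vee$ is {\it isometric} if
\[ \gamma=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad
\gamma^{-1}=\begin{pmatrix}d^\vee&-b^\vee\\ -c^\vee&a^\vee\end{pmatrix}. \]
The following is the criterion of Orlov and Polishchuk, with the descent to $\Fp$ added.

\begin{prop}\label{prop:orlov}
Two abelian varieties $A$ and $B$ are derived equivalent if and only if there is an isometric isomorphism $A\times A^\vee\to B\times B^\vee$.
\end{prop}

\begin{proof}
Over any field, a derived equivalence induces an isometric isomorphism \cite[Theorem 2.19]{Orl}. Conversely, over an algebraically closed field every isometric isomorphism $\gamma$ is induced by an equivalence \cite{Pol}. After a shift, the kernel of this equivalence is a simple sheaf on $A\times B$. The isomorphism classes of such sheaves inducing $\gamma$ form a torsor under $(B\times B^\vee)(\overline{\F}_p)$, which acts by translation and tensor product \cite[Section 3]{Orl}.

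If $\gamma$ is defined over $\Fp$, then the Galois group acts on this torsor, and there is a fixed class by Lang's theorem. A simple sheaf whose class is fixed descends to $\Fp$, because the Brauer group of $\Fp$ is trivial. The descended kernel defines an equivalence, since this can be checked over $\overline{\F}_p$.
\end{proof}

\begin{prop}\label{prop:twist}
Let $0=A^0\subset\dots\subset A^r=A$ be abelian subvarieties with simple quotients $A_i=A^i/A^{i-1}$, and let $B_i$ be any real twist of $A_i$. Then there is an abelian variety $B$ that has a filtration with successive quotients $B_1,\dots,B_r$, lies in the genus of $A$, and is derived equivalent to $A$.
\end{prop}

\begin{proof}
Choose a quasi-isogeny $A\to\prod A_i$ that splits the filtration. It embeds $E:=\prod K_i^+$ in $\End^0(A)$. Write $B_i=t_iA_i$, and put $t=(t_i)$ and $B=tA$. Since $t$ preserves the filtration, $B$ has the required quotients.

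Identify $A^\vee$ with $A$ up to isogeny by means of a product polarization on $\prod A_i$. The Rosati involution is trivial on $E$. Hence $B^\vee$ has the lattices $t_\ell^{-1}T_\ell(A^\vee)$, and $\SL_2(E)$ acts on $A\times A^\vee$ by isometric quasi-isogenies. The stabilizer of the lattices of $A\times A^\vee$ is open in $\SL_2(E\otimes\A_f)$. By strong approximation, ${\rm diag}(t,t^{-1})=\gamma\gamma'$ with $\gamma\in\SL_2(E)$ and $\gamma'$ in this stabilizer. Then $\gamma$ carries the lattices of $A\times A^\vee$ onto those of $B\times B^\vee$. It is therefore an isometric isomorphism, and Proposition~\ref{prop:orlov} applies.
\end{proof}

\section{Lattices over plane curve singularities}\label{sec:local}

In this section $\calS$ is a complete regular local ring of dimension two whose residue field has $N$ elements. Let $h\in\calS$ be a nonzero nonunit such that $R=\calS/(h)$ is reduced. Let $\grm$ be the maximal ideal of $R$, $m$ its multiplicity and $O$ its normalization, and put $\delta=\len_R(O/R)$. Implied constants are absolute unless we say otherwise.

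A {\it lattice} is a finitely generated $R$-submodule of the total ring of fractions that contains a nonzerodivisor. Let $X(R)$ be the set of lattices $\Lambda$ with $O\Lambda=O$. The number of isomorphism classes of lattices is $c(R):=|X(R)/O^\times|$. Since $R$ is Gorenstein, $\Lambda\mapsto(R:\Lambda)$ is an involution that reverses inclusions and preserves indices.

\subsection{}
We recall the language of infinitely near points; see \cite{Lip}. These are the closed point $P_0$ of $\Spec\calS$ and the closed points of its successive blow-ups. For such a point $P$, let $N(P)$ be the size of its residue field, $\grm_P$ its maximal ideal and $E_P$ the exceptional line of its blow-up. For $z\in\calS$, let $m_P(z)$ be the multiplicity at $P$ of the strict transform of $z=0$. Put $m_P=m_P(h)$.

The closed points of $E_P$ are the {\it successors} of $P$. We write $Q\to P$ if $Q$ lies on $E_P$ or on a strict transform of it, and $[Q:P]$ for the residue degree. A point $Q\ne P_0$ satisfies $Q\to P$ for one or two points $P$. In the second case it is a {\it satellite}. The satellites on $E_P$ are rational points of $E_P$. There are two of them if $P$ is a satellite, and at most one otherwise.

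A {\it cluster} is a finite set $\calC$ of infinitely near points that is closed under taking predecessors. Blow up the points of $\calC$, and let $\wt Z$ and $\wt E_P$ be the strict transforms of $z=0$ and $E_P$. The proximity equalities read
\begin{equation}\label{eq:prox}
 m_P(z)=\sum_{Q\in\calC,\ Q\to P}[Q:P]\,m_Q(z)+(\wt Z\cdot\wt E_P)\qquad(P\in\calC),
\end{equation}
where the intersection number is taken over the residue field of $P$.

Suppose that $m_P\ge1$ on $\calC$, and let $R_\calC\subset O$ be the ring of the strict transform of $h=0$. Then
\begin{gather}
 [R_\calC:R]=\prod_{P\in\calC}N(P)^{\binom{m_P}{2}},\label{eq:delta}\\
 \prod_{P\in\calC}(\grm_PR_\calC)^{m_P-1}\subset R,\qquad
 zR_\calC\subset\prod_{P\in\calC}(\grm_PR_\calC)^{m_P(z)}.\label{eq:adj}
\end{gather}
Here $\grm_PR_\calC$ is the ideal of the inverse image of $P$. These formulas follow by induction from the case of one blow-up $R_1$, where $\len(R_1/R)=\binom m2$ and $\grm^{m-1}R_1\subset R$; see \cite{Mat}. If $\calC$ contains all $P$ with $m_P\ge2$, then $R_\calC=O$. In particular, $m^2\le4\delta$ when $R$ is singular.

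\subsection{}
Write $\grm O=\prod\grP^{e_\grP}$. This ideal has colength $m$, so there are at most $m$ primes $\grP$.

Let $\Lambda\in X(R)$. For each $\grP$, the lattice $\Lambda$ contains elements of $\grP$-adic valuations $0,e_\grP,2e_\grP,\dots$. Hence its image in $O/\grP^j$ has length at least $\lceil j/e_\grP\rceil$. So if $u\in\Lambda$ is chosen at random with respect to the Haar measure, then
\begin{equation}\label{eq:prob}
 {\rm Prob}\,(u\in\grP^j)\le N^{-\lceil j/e_\grP\rceil}.
\end{equation}

We also use a theorem of Lustig \cite{Lus}: the generating function of the ideals of $\calS$, counted by colength, is $\prod_{j\ge1}(1-N^{j-1}x^j)^{-1}$. Comparing with the partition function, we get
\begin{equation}\label{eq:lustig}
 \sum_{I\subset\calS,\ \len(\calS/I)\le w}[\calS:I]^{-1}\le e^{O(\sqrt w)}.
\end{equation}
The next proposition is a version of Yun's bound \cite{Yun}. The reduction to ideals of the ambient surface is his.

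\begin{prop}\label{prop:yun}
We have $|X(R)|\le e^{O(\sqrt\delta)}[O:R]$.
\end{prop}

\begin{proof}
We may assume $\delta>0$. Let $\mu$ be the Haar measure with $\mu(O)=1$. For $\Lambda\in X(R)$, formula \eqref{eq:prob} shows that the mean of $\len(O/uO)$ over $u\in\Lambda$ is at most $m$. So the set $G_\Lambda$ of $u\in\Lambda$ with $\len(O/uO)\le2m$ has measure at least $\mu(\Lambda)/2$, and
\[ |X(R)|\le2\sum_\Lambda\int_{G_\Lambda}[O:\Lambda]\,d\mu(u). \]
For $u\in G_\Lambda$ put $\Lambda'=u^{-1}\Lambda\supset R$. Then
\[ [O:\Lambda]\,[\Lambda':R]=[O:uO]\,[O:R],\qquad \len(\Lambda'/R)\le\delta+2m. \]
Given $\Lambda'$, the element $u$ determines $\Lambda$, and it generates the fixed ideal $(O\Lambda')^{-1}$, whose measure is $[O:uO]^{-1}$. Therefore
\[ |X(R)|\le2[O:R]\sum_{\Lambda'}[\Lambda':R]^{-1}. \]
Now pass to the ideals $(R:\Lambda')$ and apply \eqref{eq:lustig}.
\end{proof}

\subsection{}
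Assume that $R$ is singular. Let $\calC$ be the cluster of all $P$ with $m_P\ge2$, and put $k=\lfloor\log m/\log N\rfloor$. We construct an adjoint curve that is as little singular as possible. Some care is needed when $N\le m$, because the exceptional lines may then have too few points.

\begin{lemma}\label{lem:adjoint}
There is $z\in\calS$ such that $R_z:=\calS/(z)$ is reduced, $m_{P_0}(z)=m-1+k$, and $m_P(z)\ge m_P-1$ for all $P\in\calC$. Moreover, the normalization $O_z$ of $R_z$ satisfies
\[ [O_z:R_z]\le N^{O(k^2m\log m)}\prod_{P\in\calC}N(P)^{\binom{m_P-1}{2}}. \]
\end{lemma}

\begin{proof}
We define integers $0\le a_P\le k$ for $P\in\calC$ recursively, starting with $a_{P_0}=k$. Suppose that $a_P$ is known, and put
\[ \rho_P:=m_P-1+a_P-\sum_{Q\in\calC,\ Q\to P}[Q:P](m_Q-1). \]
By \eqref{eq:prox}, $\rho_P\ge0$. Call a closed point of $E_P$ {\it available} if it is not a satellite and does not belong to $\calC$. There are three cases.

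(a) If $\rho_P=0$, we do nothing.

(b) If $\rho_P>0$ and $E_P$ has an available point of degree $\rho_P$ or of degree $1$, we mark one such point.

(c) Otherwise, we claim that $\rho_P\le k$. The non-satellite points of degree $\rho_P$ on $E_P$ have total degree at least $N(P)^{\rho_P}/2$, and they all lie in $\calC$. The successors of $P$ in $\calC$ have total degree at most $m/2$ by \eqref{eq:prox}. Hence $N^{\rho_P}\le m$, as claimed. The rational non-satellite points of $E_P$ also lie in $\calC$. We choose one of them, $Q$, of least multiplicity, and put $a_Q=\rho_P$.

For every other successor $Q\in\calC$ of $P$ we put $a_Q=0$.

Now blow up $\calC$. At the marked point of $\wt E_P$, choose regular parameters $x,y$ such that $\wt E_P$ is given by $x=0$. Take the curve $y=0$ if the point has degree $\rho_P$, and the curve $x=y^{\rho_P}$ otherwise. This curve is regular and has intersection number $\rho_P$ with $\wt E_P$. Since $\calS$ is complete, its closure meets the exceptional locus at no other point.

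Let $z$ be an equation of the union of the images of these curves in $\Spec\calS$. Then $R_z$ is reduced and $\wt Z$ is regular. A point $Q$ chosen in (c) satisfies $Q\to P$ only for its predecessor $P$. So descending induction in \eqref{eq:prox} gives $m_P(z)=m_P-1+a_P$ on $\calC$.

Put $\mu_P=[P:P_0]m_P$. We have $\binom{m_P-1+a_P}{2}\le\binom{m_P-1}{2}+2k^2m_P$. By \eqref{eq:delta} for $R_z$, it remains to prove that
\[ \sum_{a_Q>0}\mu_Q=O(m\log m). \]
The point $P_0$ contributes at most $m$. Every other $Q$ in the sum was chosen at its predecessor $P$ in case (c).

By \eqref{eq:prox} we have $\sum_{Q\to P}\mu_Q\le\mu_P$. Adding these inequalities over $P\in\calC$ shows that the sum of $\mu_P$ over the satellites is at most $m$. So the points $Q$ whose predecessor is a satellite contribute at most $m$.

If $P$ is not a satellite, then $Q$ was chosen from at least two points, and so $\mu_Q\le\mu_P/2$. Among such points $Q$ with $2^j\le\mu_Q<2^{j+1}$, none lies above another. Hence they contribute at most $m$ for each $j$.
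\end{proof}

\begin{theorem}\label{thm:local}
The number of isomorphism classes of lattices over $R$ satisfies
\[ c(R)\le e^{O(\sqrt{m\delta})}\prod_{m_P\ge3}N(P)^{\binom{m_P-1}{2}}. \]
\end{theorem}

\begin{proof}
We may assume that $R$ is singular. Let $z$ be as in Lemma~\ref{lem:adjoint}, and let $\Lambda\in X(R)$. Since $N^{k+1}>m$, formula \eqref{eq:prob} gives an element $u\in\Lambda$ that lies in none of the ideals $\grP^{ke_\grP+1}$. Thus $\grm^kO\subset uO$.

The ideal $I=(R:u^{-1}\Lambda)$ of $R$ determines $\Lambda$ up to isomorphism, and its colength is at most $\delta+km=O(\delta)$. By \eqref{eq:adj},
\[ zu^{-1}\Lambda\subset u^{-1}\grm^k\prod_{P\in\calC}(\grm_PO)^{m_P-1}\subset R. \]
So the inverse image of $I$ in $\calS$ contains $z$. It follows that $c(R)$ is at most the number of ideals $I'$ of $R_z$ of colength $O(\delta)$.

The ring $R_z$ has multiplicity at most $2m$, and $\len(O_z/R_z)=O(\delta)$. The ideal $O_zI'$ is a product of $O(\delta)$ primes taken from a set of at most $2m$ primes. Since $\binom{a+b}{b}\le e^{2\sqrt{ab}}$, there are at most $e^{O(\sqrt{m\delta})}$ possibilities for it. For each of them there are at most $|X(R_z)|$ ideals $I'$.

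Now apply Proposition~\ref{prop:yun} to $R_z$, and use Lemma~\ref{lem:adjoint}. Since $N^k\le m$, the logarithm of the extra factor in that lemma is $O(m\log^3m)$, which is $O(\sqrt{m\delta})$.
\end{proof}

\section{Real twist classes of simple abelian varieties}\label{sec:simple}

\subsection{}
For an integer $d\ge1$ put
\[ L=L(d):=d^2\log(4p),\qquad \eta(d):=L/\log L. \]
In this section $d$ is fixed, and $x\lesssim y$ means $x\le e^{O(\eta(d))}y$. Since $d\le\sqrt L$, we have $L^{O(d)}\lesssim1$.

Put $\psi(v)=\min(v,\sqrt{dv})$, and let $\rad(M)$ be the product of the primes dividing an integer $M$. We shall use the estimates
\begin{equation}\label{eq:small}
 \sum_\ell\psi(v_\ell(M))=O(\eta(d))\quad(M\le e^L),\qquad\qquad
 \sum_{M\le e^L}\frac1{\rad(M)}\lesssim1.
\end{equation}
For the first one, the primes $\ell\le L^{1/3}$ contribute $O(L^{11/12})$ by the Cauchy--Schwarz inequality, and the others contribute at most $3L/\log L$. The second sum is at most
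\[ e^{sL}\prod_\ell\Big(1+\frac1{\ell(\ell^s-1)}\Big)\le\exp\Big(sL+\frac1s\sum_\ell\frac1{\ell\log\ell}\Big) \]
for any $s>0$, and we take $s=L^{-1/2}$.

Let $\calW_d$ be the set of monic irreducible $f\in\Z[x]$ of degree $d$ whose roots lie in the real interval $(-2\sqrt p,2\sqrt p)$. For $f\in\calW_d$ the ring
\[ R:=S/(f(F+V))=\Z[\theta][\pi],\qquad \pi=F,\quad\theta=F+V, \]
is an order in a CM field $K$ of degree $2d$, with real subfield $K^+=\Q(\theta)$.

By Honda--Tate theory over $\Fp$, the set $\calW_d$ parametrizes the simple isogeny classes of dimension $d$, apart from the class of surfaces with Weil number $\sqrt p$. The endomorphism algebra is $K$, and the isomorphism classes correspond to the $R$-lattices in $K$ modulo $K^\times$; see \cite[Theorem 6.1]{Wat} and \cite[Theorem 2.1]{XY}. Let $D_f$ be the number of real twist classes in this isogeny class.

Let $O,O^+$ be the maximal orders of $K,K^+$, and let $\Delta,\Delta^+$ be the absolute values of their discriminants. Put
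\[ I_f=[O^+:\Z[\theta]],\quad J_f=[O:O^+[\pi]],\quad Y_f=\disc(f)^{1/2},\quad \nu_f=|\Nm_{K^+/\Q}(\theta^2-4p)|^{1/2}. \]
Comparing discriminants gives
\begin{equation}\label{eq:disc}
 [O:R]=I_f^2J_f\le e^L,\qquad I_fJ_f\sqrt{\Delta/\Delta^+}=Y_f\nu_f,\qquad J_f\le\nu_f\le(2\sqrt p)^d.
\end{equation}

Regard $\Spec R$ as a curve on $\Spec S$. Let $\calC_f$ be the set of its closed or infinitely near points $P$ with $m_P\ge3$, each weighted by $m_P$. For such a weighted cluster $\calC$ put
\[ M(\calC)=\prod_{P\in\calC}N(P)^{\binom{m_P}{2}},\qquad N(\calC)=\prod_{P\in\calC}N(P). \]
By \eqref{eq:delta}, $M(\calC_f)\le e^L$. The multiplicities of the closed points of $\Spec R$ above any given prime have sum at most $2d$.

\begin{prop}\label{prop:one}
For $f\in\calW_d$ we have
\[ D_f\lesssim p^{d/2}\,Y_f\,\frac{\sqrt{M(\calC_f)}}{N(\calC_f)}. \]
\end{prop}

\begin{proof}
Let $X$ be the set of $R$-lattices $\Lambda\subset K$ with $O\Lambda=O$, and let $c=|X/\wh O^\times|$ be the number of genera. Apply Proposition~\ref{prop:yun} and Theorem~\ref{thm:local} to the completed local rings of $R$. The sum of the quantities $\sqrt{m\delta}$ above $\ell$ is $O(\psi(v_\ell[O:R]))$. Also $\binom{m-1}{2}\le\binom m2-2$ for $m\ge3$. So \eqref{eq:small} gives
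\begin{equation}\label{eq:Xc}
 |X|\lesssim I_f^2J_f,\qquad c\lesssim M(\calC_f)/N(\calC_f)^2.
\end{equation}

For $\Lambda\in X$ let $R_\Lambda$ be its multiplier ring, and put $R_\Lambda^+=R_\Lambda\cap K^+$. Since $R_\Lambda\supset R_\Lambda^+\oplus R_\Lambda^+\pi$, we have $[O:R_\Lambda]\le J_f[O^+:R_\Lambda^+]^2$.

For each of these orders, the index of its adelic unit group in that of the maximal order agrees with the additive index up to a factor of at most $\prod_{\ell\mid[O:R]}(1-1/\ell)^{-2d}\le L^{O(d)}$. Counting orbits and using the Cauchy--Schwarz inequality, we obtain
\begin{align*}
 |X/(\wh O^+)^\times|&\lesssim\sum_{\Lambda\in X}[O^+:R_\Lambda^+]^{-1}
 \le\sqrt{J_f}\sum_{\Lambda\in X}[O:R_\Lambda]^{-1/2}\\
 &\lesssim\sqrt{J_f\,|X|\,c}\ \lesssim\ I_fJ_f\sqrt c.
\end{align*}

The kernel of $\Cl(K^+)\to\Cl(K)$ has order at most $2$ \cite[Theorem 10.3]{Was}. So the cokernel has order at most $2h^-$, where $h^-=h(K)/h(K^+)$. Choose ideles representing the cokernel. Every real twist class is then represented by the product of one of them with a lattice in $X$. Thus $D_f\le2h^-|X/(\wh O^+)^\times|$.

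Let $\chi$ be the character of $K/K^+$. The convexity bound \cite{Rad} gives
\[ |L(1,\chi)|\le e^{O(d)}(\Delta/\Delta^+)^{s/2}\zeta(1+s)^d\qquad(0<s\le1/2). \]
With $s=1/L$, the class number formula yields $h^-\lesssim\sqrt{\Delta/\Delta^+}$. The proposition now follows from \eqref{eq:disc} and \eqref{eq:Xc}.
\end{proof}

\subsection{}
To sum Proposition~\ref{prop:one} over $f$, we first count the clusters, and then the polynomials with a given cluster.

\begin{lemma}\label{lem:clusters}
We have $\sum_\calC N(\calC)^{-1}\lesssim1$, where $\calC$ runs over the distinct weighted clusters $\calC_f$ with $f\in\calW_d$.
\end{lemma}

\begin{proof}
Fix a prime $\ell$ and an integer $v\ge1$. Consider the parts $\calC_\ell$ above $\ell$ of these clusters for which $M(\calC_\ell)=\ell^v$. By \eqref{eq:small} it suffices to prove
\begin{equation}\label{eq:clusterl}
 \sum_{\calC_\ell}N(\calC_\ell)^{-1}\le\ell^{-1}e^{O(\psi(v))}.
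\end{equation}

Suppose that a successor $Q$ of $P$ has $m_Q=m_P$. By \eqref{eq:prox}, $[Q:P]=1$, and $Q$ is the only point of the curve with $Q\to P$. So we can cut the forest $\calC_\ell$ into {\it segments}, namely maximal chains of constant multiplicity.

A tree whose root has multiplicity $m$ has at most $m-1$ segments. This follows by induction, because the successors of the last point of the first segment have multiplicities less than $m$, with sum at most $m$. Hence the number $s$ of segments satisfies $s\le\min(2d,v)$.

The cluster is stable under the involution of $S$ that exchanges $F$ and $V$. Order the forest so that its last root is either fixed by the involution or conjugate to the preceding root. The {\it type} of $\calC_\ell$ is the ordered forest of its segments, each labeled with its length, its multiplicity and its residue degree over $\F_\ell$. Each of the three labels has sum at most $v$. So there are at most $4^s\binom vs^3$ types with $s$ segments, and at most $e^{O(\psi(v))}$ types in all.

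Fix a type, and choose the points in order. There are at most $2N(P)$ choices for each point $P$. If $P',P'',P$ are consecutive points of a segment, then $P$ does not lie on the strict transform of $E_{P'}$. In that case there are at most $N(P)$ choices.

For the last root $P$ there are at most $4N(P)/\ell$ choices. Indeed, one choice is the conjugate of the preceding root. At most two fixed points satisfy $F\equiv V$. Any other fixed point is determined by its image in $\Spec\F_\ell[F+V]$, whose residue field has $\sqrt{N(P)}\le N(P)/\ell$ elements.

So each type accounts for at most $4^{s+1}N(\calC_\ell)/\ell$ clusters. This proves \eqref{eq:clusterl}.
\end{proof}

\begin{prop}\label{prop:family}
Let $\calF\subset\calW_d$ and $W>0$. Suppose that every $f\in\calF$, with roots $\theta_1,\dots,\theta_d$, satisfies
\[ \prod_{i=1}^d\max_{f_1\in\calF}|f_1(\theta_i)|\le W\qquad\text{and}\qquad(2\sqrt p)^d\disc(f)\le W. \]
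Then $\sum_{f\in\calF}D_f\lesssim p^{d/2}W$.
\end{prop}

\begin{proof}
Fix a weighted cluster $\calC$ for which $\calF_\calC=\{f\in\calF\mid\calC_f=\calC\}$ is nonempty. Choose $f\in\calF_\calC$ with $Y_f$ maximal. By Proposition~\ref{prop:one} and Lemma~\ref{lem:clusters}, it suffices to show that
\begin{equation}\label{eq:FC}
 |\calF_\calC|\lesssim\frac{W}{Y_f\sqrt{M(\calC)}}.
\end{equation}

Let $R$ be the order attached to $f$, and let $R_\calC\subset O$ be obtained by blowing up $\calC$. Put $\mathfrak a=(R:R_\calC)\cap\Z[\theta]$. The ideal $(R:R_\calC)$ has index $M(\calC)$ in $R$, by duality and \eqref{eq:delta}. It contains $\mathfrak aR$, and $R$ is free of rank two over $\Z[\theta]$. Hence
\[ [\Z[\theta]:\mathfrak a]\ge\sqrt{M(\calC)}. \]

Choose positive numbers $b_i\ge\max_{f_1\in\calF}|f_1(\theta_i)|$ with product $W$. Embed $K^+$ in $\R^d$ by its real embeddings, dividing the $i$-th coordinate by $b_i$. Then $\mathfrak a$ has covolume at least $Y_f\sqrt{M(\calC)}/W$. For $f_1\in\calF_\calC$, formula \eqref{eq:adj} with $z=f_1(F+V)$ gives $f_1(\theta)\in\mathfrak a$. These elements are distinct, and they lie in $[-1,1]^d$.

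It remains to show that $\mathfrak a$ has $d$ short independent vectors. Let $\mathfrak d$ be the different of $K^+$, so that $f'(\theta)\mathfrak d^{-1}$ is the conductor of $\Z[\theta]$. Let $\mathfrak f\subset O^+$ be the annihilator of $O/O^+[\pi]$. The ideal $\mathfrak b=\mathfrak f f'(\theta)\mathfrak d^{-1}$ satisfies $\mathfrak bO\subset R$, so $\mathfrak b\subset\mathfrak a$.

The trace dual of $\mathfrak b$ is $(\mathfrak ff'(\theta))^{-1}$. By \eqref{eq:disc}, its nonzero elements have absolute norm at least $1/(J_fY_f^2)\ge1/W$. Therefore every nonzero vector in the dual lattice of $\mathfrak b\subset\R^d$ has length at least $1$. By Banaszczyk's transference theorem \cite{Ban}, $\mathfrak b$ contains $d$ independent vectors of length at most $d$.

So $\mathfrak a$ has a fundamental domain inside the ball of radius $d^2$. The number of its points in $[-1,1]^d$ is then at most $(2+2d^2)^d$ divided by its covolume. This proves \eqref{eq:FC}.
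\end{proof}

\section{The number of derived equivalence classes}\label{sec:count}

For $1\le n\le g$, consider the abelian varieties of dimension $g$ in which every simple isogeny factor has multiplicity at most $n$. Let $D(p,g;n)$ be the number of their derived equivalence classes, and $G(p,g;n)$ the number of their genera. Thus $D(p,g)=D(p,g;g)$.

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
For all $p$, $g$ and $n$, both $\log D(p,g;n)$ and $\log G(p,g;n)$ are at most
\[ \frac{g(g+1)}2\log p+O\Big(gn\log\frac{2g}{n}+\eta(g)\Big). \]
\end{theorem}

\begin{proof}
Choose a representative of every real twist class. By Proposition~\ref{prop:twist}, it suffices to count the abelian varieties that have a filtration whose quotients $A_1,\dots,A_r$ are among these representatives. We group them by the approximate positions of their Frobenius eigenvalues.

Put $\eps=n/g$. For $z,w$ on the unit circle define
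\[ \kappa(z,w)=|1+\eps-z\bar w|\ge\max(\eps,|z-w|). \]
For tuples $U$ and $U'$ of $2d$ and $2d'$ points of the circle, put
\[ \langle U,U'\rangle=p^{dd'}\prod_{z\in U,\ w\in U'}\kappa(z,w). \]
Expanding the logarithm gives
\begin{equation}\label{eq:energy}
 \log\frac{\langle U,U\rangle}{p^{d^2}}=4d^2\log(1+\eps)-\sum_{j\ge1}\frac{|\sum_{z\in U}z^j|^2}{j(1+\eps)^j}\le4\eps d^2.
\end{equation}

For each simple isogeny class, list the Frobenius eigenvalues divided by $\sqrt p$ as $z_1,\bar z_1,\dots,z_d,\bar z_d$. Round each of them to a nearest root of unity of order dividing $\lceil\eps^{-2}\rceil$. We call the resulting tuple the {\it shape} of the class. Rounding changes $\kappa$ by $O(\eps^2)$, and hence by a factor $e^{O(\eps)}$.

Let $\calF\subset\calW_d$ be the set of polynomials of shape $U$. If $\theta=\sqrt p(z+\bar z)$ and $\theta'=\sqrt p(w+\bar w)$, then
\[ |\theta-\theta'|^2=p\,|z-w|\,|z-\bar w|\,|\bar z-w|\,|\bar z-\bar w|. \]
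It follows that Proposition~\ref{prop:family} applies with
\[ W=2^d\eps^{-2d}e^{O(\eps d^2)}\langle U,U\rangle^{1/2}. \]
For the discriminant, note that each of the $d$ omitted diagonal terms contributes at least $\sqrt p\,\eps^2$ to $\langle U,U\rangle^{1/2}$. So the number of real twist classes of shape $U$ is at most
\begin{equation}\label{eq:shape}
 e^{O(\eta(d)+\eps d^2)}\,\eps^{-4d}\,p^{d/2}\,\langle U,U\rangle^{1/2}.
\end{equation}
This bound also covers the Weil number $\sqrt p$. For it we have $d=2$ and $\eps^{-8}p\langle U,U\rangle^{1/2}\ge p^3$, while the formula of Xue and Yu \cite[Theorem 4.4]{XY} shows that its isogeny class has $O(p^3)$ members.

Let $A,B$ be abelian varieties with Frobenius eigenvalues $\alpha,\beta$. Milne \cite[Theorem 3]{Mil} proves that
\[ p^{\dim A\dim B}\prod_{\alpha\ne\beta}|1-\alpha/\beta| \]
equals $|\Ext^1(A,B)|$ times a positive integer, the discriminant of the trace pairing on homomorphisms. We apply this to each step of the filtration. Every eigenvalue occurs at most $2n$ times, so there are at most $4gn$ pairs with $\alpha=\beta$. Hence, for given $A_1,\dots,A_r$ of shapes $U_1,\dots,U_r$, the number of successive extensions is at most
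\begin{equation}\label{eq:ext}
 \eps^{-4gn}e^{O(\eps g^2)}\prod_{i<j}\langle U_i,U_j\rangle.
\end{equation}

Let $U$ be the concatenation of the $U_i$. By \eqref{eq:energy},
\[ \prod_i\langle U_i,U_i\rangle^{1/2}\prod_{i<j}\langle U_i,U_j\rangle=\langle U,U\rangle^{1/2}\le e^{2gn}p^{g^2/2}. \]
For $d\le g$ we have $\eta(d)/d=O(\eta(g)/g)$, so $\sum_i\eta(\dim A_i)=O(\eta(g))$. There are at most $2^g\lceil\eps^{-2}\rceil^{2g}$ sequences of shapes. Multiplying the bounds \eqref{eq:shape} and \eqref{eq:ext} and summing over these sequences proves the theorem.
\end{proof}

\subsection{A supersingular isogeny class}
The Weil polynomial $x^{2g}+p^g$ has distinct non-real roots. It therefore defines a supersingular isogeny class of dimension $g$ over $\Fp$ with no repeated simple factor. We produce many genera in it from ideals that lie between two powers of a maximal ideal. This device is familiar from the study of punctual Hilbert schemes \cite{Iar}.

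\begin{prop}\label{prop:ss}
This isogeny class contains at least $p^{g^2/2-O(g^{3/2})}$ genera, and at least $p^{g^2/2-O(g^{3/2})}$ derived equivalence classes.
\end{prop}

\begin{proof}
We may assume that $g$ is large. Let $\calS$ be the completion of $S$ at $\grm=(F,V)$, and put $R=\calS/(F^g+V^g)$. Every lattice over $R$ is the Dieudonn\'e module of a member of the class. Put
\[ e=\lfloor\sqrt g\rfloor,\qquad r=\lfloor(g-e)/(e+1)\rfloor,\qquad a=r(e+1), \]
so that $g-2e\le a\le g-e$. Consider the ideals $I=(y_0,\dots,y_r)$ of $\calS$ with
\[ y_j\in F^{a-j(e+1)}V^{j(e+1)}+\grm^{a+1}. \]
Every monomial of degree $a+e$ is divisible by one of these leading terms. By Nakayama's lemma, $I\supset\grm^{a+e}\supset\grm^g$. So $I$ defines an ideal of $R$.

Modulo $\grm^{a+e}$ there are at least $p^{(r+1)a(e-1)}$ tuples $(y_j)$. The module $I/\grm^{a+e}$ has $r+1$ generators and is killed by $\grm^e$, so it has at most $p^{(r+1)e(e+1)/2}$ elements. The number of distinct ideals is therefore at least
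\[ p^{(r+1)a(e-1)-(r+1)^2e(e+1)/2}=p^{g^2/2-O(g^{3/2})}. \]

Let $R_1=R[F/V]$. Since $(F/V)^g=-1$, we have $\grm R_1=FR_1$ and $F^gR_1=\grm^gR$. Each of our ideals satisfies $IR_1=F^aR_1$. So an isomorphism between two of them is multiplication by an element of $R_1^\times$. The subgroup $1+F^{g-a}R_1$ preserves each of them, and its index is at most $p^{g(g-a)}=p^{O(g^{3/2})}$. This gives the required number of pairwise non-isomorphic Dieudonn\'e modules.

If $B$ is derived equivalent to $A$, then $T_p(B)$ is a direct summand of $T_p(A\times A^\vee)$. By the Krull--Schmidt theorem, this module has at most $2^{4g}$ direct summands up to isomorphism.
\end{proof}

\subsection{Fixed dimension}

\begin{prop}\label{prop:fixed}
For fixed $g$ and $p\to\infty$, we have $D(p,g;1)\ge p^{g(g+1)/2-o(1)}$.
\end{prop}

\begin{proof}
In this proof the constants may depend on $g$. Fix $g$ disjoint closed intervals of positive length in $(-2,2)$. Consider the monic $f\in\Z[x]$ of degree $g$ whose roots, divided by $\sqrt p$, lie one in each interval. Counting coefficients shows that there are $\gg p^{g(g+1)/4}$ of them. Counting pairs of factors shows that only $O(p^{g(g+1)/4-1/2})$ are reducible. The others lie in $\calW_g$ and satisfy $Y_f\nu_f\gg p^{g(g+1)/4}$. So it suffices to find $p^{-o(1)}Y_f\nu_f$ derived equivalence classes in the isogeny class of each such $f$.

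Use the notation of Section~\ref{sec:simple}, and let $H$ be the norm one torus of $K/K^+$, viewed over $\Q$. Write $H(\wh R)=H(\A_f)\cap\wh R^\times$, and define $H(\wh O)$ in the same way.

Let $A$ be the member with lattice $\wh R$, and identify $A^\vee$ with $A$ up to isogeny by a polarization. The order $R$ is Gorenstein and stable under complex conjugation. So $A^\vee$ has lattice $b\wh R$ for some idele $b$. For $t\in\A_{K,f}^\times$, the variety $tA\times(tA)^\vee$ then has lattice $t\wh R\oplus\bar t^{-1}b\wh R$.

An isometric isomorphism between two such products is given by a matrix in $\GL_2(K)$ whose determinant has norm one. Taking determinants, we see that the class of $t/\bar t$ in $H(\Q)\backslash H(\A_f)/H(\wh R)$ is a derived invariant of $tA$. Every class occurs, by Hilbert's Theorem 90. The number of classes is
\[ \gg h_H\,[H(\wh O):H(\wh R)], \]
where $h_H$ is the class number of $H$.

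By Shyr's formula \cite{Shy} (see also \cite[Section 5.4]{XY}), $h_H\ge2^{-\tau}h^-$, where $\tau$ is the number of finite places ramified in $K/K^+$. We have $2^\tau=p^{o(1)}$. So the Brauer--Siegel theorem in fixed degree \cite{Bra} gives
\[ h_H\ge p^{-o(1)}\sqrt{\Delta/\Delta^+}. \]

Next, the norm from $K$ to $K^+$ gives
\[ [H(\wh O):H(\wh R)]=\frac{[\wh O^\times:\wh R^\times]}{[\Nm\wh O^\times:\Nm\wh R^\times]}. \]
The numerator is $p^{o(1)}I_f^2J_f$. Only the primes $\ell$ dividing $[O:R]$ contribute to the denominator. At such a prime, $\Nm R_\ell^\times$ contains the squares in $\Z_\ell[\theta]^\times$, which form a subgroup of bounded index. So the denominator is at most $p^{o(1)}I_f$. The required bound follows from \eqref{eq:disc}.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
{\rm (1)} As $p\to\infty$, uniformly in $g\ge1$, we have
\[ \log D(p,g)=(1+o(1))\,\frac{g(g+1)}2\,\log p. \]

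{\rm (2)} Let $g\to\infty$ and $1\le n=o(g)$. Then, uniformly in $p$,
\[ \log D(p,g;n)\sim\log G(p,g;n)\sim\frac{g^2}{2}\log p. \]
\end{theorem}

\begin{proof}
In both limits the error term of Theorem~\ref{thm:upper} is $o(g^2\log p)$. This gives the upper bounds. The lower bounds in (2) follow from Proposition~\ref{prop:ss}.

For the lower bound in (1), fix $\sigma>0$. By Proposition~\ref{prop:ss} there is $g_0$ such that
\[ \log D(p,g)\ge(1-\sigma)\frac{g(g+1)}2\log p \]
for all $p$ and all $g\ge g_0$. By Proposition~\ref{prop:fixed}, the same inequality holds for the finitely many $g<g_0$ once $p$ is large.
\end{proof}

\end{document}
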